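\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{The exact rate of convergence of Legendre paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hussain and Lamzouri proved that the paths traced by the normalized partial sums of the Legendre symbol modulo a random prime $p\in[Q,2Q]$ converge in law, in $C([0,1])$, to a random Fourier series. We show that the rate of convergence has exact order
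$$\frac{\sqrt{\log\log\log Q}}{\sqrt{\log Q}\,\log\log Q}$$
in the L\'evy--Prokhorov metric, for Lipschitz test functions, and in every Wasserstein metric of finite order. The same holds for the primes in $[Q,Q+Q^{\theta}]$ when $\theta>7/8$. Moreover, no family of $Q$ continuous functions approximates the limit better, up to a constant factor. The upper bound uses the recently obtained zero-free half-plane for Dirichlet $L$-functions and a coupling theorem for nearly independent signs.
\end{abstract}

\subjclass[2010]{Primary 11L40, 11N64; Secondary 11K65, 60F17}

\maketitle

\section{Introduction}

Much of what is known about the distribution of quadratic residues modulo an odd prime $p$ comes from the sums
$$S_p(x):=\sum_{n\le x}\chi_p(n),\qquad\text{where }\chi_p:=\Big(\frac{\cdot}{p}\Big).$$
Over short moving intervals these sums are Gaussian, by a theorem of Davenport and Erd\H{o}s \cite{DE}. Over long intervals they are described by the \emph{Legendre path} $f_p$. This is the function on $[0,1]$ which equals $S_p(j)/\sqrt p$ at $j/p$, for $0\le j\le p$, and is affine between these points.

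The shape of $f_p$ is governed by its Fourier expansion. Given a real completely multiplicative sequence $x=(x_n)_{n\neq0}$ with $x_{-1}=\pm1$, put
$$
F_{x,N}(t):=\frac1\pi\sum_{1\le n\le N}\frac{x_n}{n}\times
\begin{cases}\sin(2\pi nt)&\text{if }x_{-1}=1,\\ 1-\cos(2\pi nt)&\text{if }x_{-1}=-1.\end{cases}
$$
P\'olya's formula \cite[(9.19)]{MV} and the evaluation of the Gauss sum give, uniformly in $t$,
\begin{equation}\label{Polya}
f_p(t)=F_{\chi_p,N}(t)+O\Big(\frac1{\sqrt p}+\frac{\sqrt p\log p}{N}\Big).
\end{equation}
Let $\X_{-1}$ and $\X_q$ ($q$ prime) be independent uniform signs, extended completely multiplicatively. Let $F_\X$ be the random Fourier series with partial sums $F_{\X,N}$; it is almost surely continuous. Hussain and Lamzouri \cite[Theorem 1.1]{HL} proved that if $p$ is a uniformly random prime in $[Q,2Q]$, then $f_p$ converges in law to $F_\X$ in $C([0,1])$ as $Q\to\infty$. Their proof goes through moments and tightness, and their theorem gives no rate.

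In this paper we find the rate. A \emph{coupling} of two random variables is a realization of both on one probability space. For $C([0,1])$-valued random variables $F,G$ and $1\le r<\infty$, the Wasserstein distance is
$$W_r(F,G):=\inf\big(\ex\|F-G\|_\infty^r\big)^{1/r},$$
the infimum being over all couplings. The L\'evy--Prokhorov distance $d_{LP}(F,G)$ is the infimum of those $\ep>0$ for which $\pr(F\in B)\le\pr(\mathrm{dist}(G,B)<\ep)+\ep$ for all Borel sets $B$. We write $\F_{Q,H}$ for the path $f_p$ attached to a uniformly random prime $p\in[Q,Q+H]$, and we set
$$\rho(Q):=\frac{\sqrt{\log\log\log Q}}{\sqrt{\log Q}\,\log\log Q}.$$

\begin{thm}\label{Main}
Fix $7/8<\theta\le1$ and $1\le r<\infty$. For large $Q$ and $Q^\theta\le H\le Q$ we have
$$W_r(\F_{Q,H},F_\X)\asymp_{r,\theta}\rho(Q),\qquad d_{LP}(\F_{Q,H},F_\X)\asymp_\theta\rho(Q),$$
and
$$\sup_\phi\big|\ex\,\phi(\F_{Q,H})-\ex\,\phi(F_\X)\big|\asymp_\theta\rho(Q),$$
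where $\phi$ runs over the $1$-Lipschitz maps from $C([0,1])$ to $[-1,1]$.
\end{thm}

Since $d_{LP}$ metrizes convergence in law, the case $H=Q$ contains the theorem of \cite{HL}. The upper and lower bounds come from two stronger statements.

\begin{thm}\label{Upper}
Let $\theta,Q,H$ be as above. There are a constant $C_\theta$ and a coupling of $\F_{Q,H}$ with $F_\X$ such that, for every $A>0$,
$$\pr\big(\|\F_{Q,H}-F_\X\|_\infty>C_\theta\,\rho(Q)\big)\ll_{A,\theta}(\log Q)^{-A}.$$
\end{thm}

\begin{thm}\label{Lower}
There is an absolute constant $c>0$ such that, for large $Q$ and every nonempty set $\mathcal G\subset C([0,1])$ with at most $Q$ elements,
$$\pr\big(\mathrm{dist}(F_\X,\mathcal G)\le c\,\rho(Q)\big)\le 1/Q.$$
\end{thm}

The proof of Theorem \ref{Lower} uses only classical tools. That of Theorem \ref{Upper} uses one deep input, the quasi-Riemann hypothesis. We quote it from a recent preprint of OpenAI, which comes with a Lean formalization.

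\begin{thm}[{\cite[Theorem 1.1]{OA}}]\label{QRH}
No Dirichlet $L$-function, including $\zeta(s)$, has a zero with $\mathrm{Re}\,s>7/8$.
\end{thm}

This is used only in Lemma \ref{Bias}. A zero-free half-plane $\mathrm{Re}\,s>\theta_0$ with any $\theta_0<1$ would give the same results for $\theta>\theta_0$.

Here is a heuristic explanation of the shape of $\rho(Q)$. The family carries about $\log Q$ bits of information, so one can arrange that $\chi_p(q)=\X_q$ for the primes $q\le y$, where $y\asymp\log Q\log\log Q$. At a typical point $t$, the larger primes contribute about $\sigma=(y\log y)^{-1/2}$. There are about $y$ essentially independent points, so this coupling should give an error $\sigma\sqrt{\log y}\asymp(\log Q\log\log Q)^{-1/2}$. However, the points where the contribution exceeds a large multiple of $\sigma\sqrt{\log\log y}$ are so few that their positions, and the values taken there, can be described with far fewer than $\log Q$ bits. Matching these data as well reduces the error to $\sigma\sqrt{\log\log y}\asymp\rho(Q)$.

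We prove Theorem \ref{Lower} in Section \ref{SecRandom}, by means of a small ball estimate for $F_\X$. Section \ref{SecCoupling} contains the general coupling result which matches the large values. Theorems \ref{Upper} and \ref{Main} are deduced in Section \ref{SecUpper}.

\begin{rem}
Functional limit theorems for paths of exponential sums go back to Kowalski and Sawin \cite{KS}. Hussain \cite{Hu} treated the characters to a fixed prime modulus, and Dell and Mili\'cevi\'c \cite{DM} treated quadratic Gauss sums. Kowalski and Untrau \cite[Section 1.3]{KU} asked for versions of such theorems in Wasserstein metrics, with Kloosterman paths as their example. The closest quantitative result that we know is due to Dong, Feng and Wang \cite{DFW}. They obtain the upper bound $O((\log T\log\log T)^{-1/2})$ for a Wasserstein distance, in variation norms, between time-changed paths of the sums $\sum n^{it}$ and their limit.

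Several of our tools are borrowed. Prescribing $\chi_p(q)$ for $q\ll\log Q\log\log Q$ is Montgomery's argument \cite[Chapter 13]{Mo}, originally conditional on the Generalized Riemann Hypothesis. The separation of the smooth frequencies in \eqref{Polya} is standard; see for example \cite{BGGK}. So is the passage from small balls to approximation by finite sets \cite{DFMS}. The saving of $\sqrt{\log\log y}$ against $\sqrt{\log y}$ is analogous to Spencer's theorem \cite{Sp} in discrepancy theory.
\end{rem}

\begin{rem}
Some information on zeros is implicit in Theorem \ref{Upper}. Comparing Fourier coefficients shows that its coupling has $\chi_p(q)=\X_q$ for all $q\le\sqrt{\log Q}$ with probability $1-O_A((\log Q)^{-A})$. This gives cancellation in $\sum_p\chi_p(d)$ for every squarefree $d>1$ composed of such primes, far outside the Siegel--Walfisz range. We also point out that we determine only the order of magnitude: we do not know whether $W_r/\rho(Q)$ has a limit.
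\end{rem}

As $\|\cdot\|_\infty$ is $1$-Lipschitz, the bound for $W_1$ gives a quantitative form of \cite[Corollary 1.5]{HL}. We do not claim that it is optimal for this particular functional.

\begin{cor}
Let $\mathcal P$ be the set of primes in $[Q,Q+H]$, with $\theta,Q,H$ as in Theorem \ref{Main}. For every $1$-Lipschitz function $h$ on $[0,\infty)$,
$$\frac1{|\mathcal P|}\sum_{p\in\mathcal P}h\Big(\frac1{\sqrt p}\max_{1\le x\le p}|S_p(x)|\Big)=\ex\,h(\|F_\X\|_\infty)+O_\theta(\rho(Q)).$$
\end{cor}

Throughout, $p$ and $q$ denote primes, $e(t)=e^{2\pi it}$, and $|v|$ is the Euclidean norm of a vector $v$.

\section{Tails and small balls for the random Fourier series $F_\X$}\label{SecRandom}

\subsection{The tail of the series}
For $1\le U\le V\le2U$ let $B_x(t):=\sum_{U<n\le V}x_ne(nt)/n$. For an integer $k\ge1$, the polynomial $B_x^k$ has at most $2kU$ frequencies. The Cauchy--Schwarz inequality and Parseval's identity therefore give
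\begin{equation}\label{Block}
\|B_x\|_\infty^{2k}\le 2kU\sum_{\substack{U<n_1,\dots,n_{2k}\le V\\ n_1+\dots+n_k=n_{k+1}+\dots+n_{2k}}}\frac{x_{n_1\cdots n_{2k}}}{n_1\cdots n_{2k}}.
\end{equation}

\begin{lem}\label{TailX}
For integers $k\ge10$ and real $N\ge1$ we have $\big(\ex\|F_\X-F_{\X,N}\|_\infty^{2k}\big)^{1/2k}\ll_kN^{-2/5}$.
\end{lem}

\begin{proof}
Take expectations in \eqref{Block} with $x=\X$. Only tuples whose product is a square contribute. By the divisor bound, their number is at most $\sum_{b\le(2U)^k}d_{2k}(b^2)\ll_kU^{k+1}$. Hence $\ex\|B_\X\|_\infty^{2k}\ll_kU^{2-k}\le U^{-4k/5}$. Since $\|F_{x,V}-F_{x,U}\|_\infty\le\|B_x\|_\infty$, the lemma follows from Minkowski's inequality on summing over $U=2^jN$, $j\geq 0$.
\end{proof}

\subsection{Large sets of signs on the primes}
Let $z$ be large, let $\mathcal Q$ be the set of primes in $(z,3z/2]$, and put $n:=|\mathcal Q|\sim z/(2\log z)$. For $a\in\R^{\mathcal Q}$ define
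$$P_a(t):=\sum_{q\in\mathcal Q}a_q\cos(2\pi qt).$$
The next proposition is the source of the triple logarithm. Its proof was suggested by the principle of Paouris and Valettas \cite{PV} that lower deviations of a convex function of a Gaussian vector are controlled by its variance, although we do not use their inequality.

\begin{pro}\label{Diameter}
If $\mathcal A\subset\{\pm1\}^{\mathcal Q}$ and $|\mathcal A|\ge2^ne^{-n/8}$, then
$$\Delta:=\max_{a,b\in\mathcal A}\|P_{a-b}\|_\infty\gg\sqrt{n\log\log z}.$$
\end{pro}

\begin{proof}
Let $g_q,g_q'$ ($q\in\mathcal Q$) be independent standard Gaussians. We bound $\ex\max_{a\in\mathcal A}\langle a,g\rangle$ from both sides.

Let $\ep$ be uniform on $\{\pm1\}^{\mathcal Q}$, and let $D$ be its Hamming distance to $\mathcal A$. The bounded differences inequality gives $e^{-n/8}\le\pr(D=0)\le\exp(-2(\ex D)^2/n)$, so that $\ex D\le n/4$. Thus $\ex\max_{a\in\mathcal A}\langle a,\ep\rangle=n-2\,\ex D\ge n/2$. Writing $g_q=\ep_q|g_q|$ and applying Jensen's inequality to the variables $|g_q|$, we obtain
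\begin{equation}\label{Width}
\ex\max_{a\in\mathcal A}\langle a,g\rangle\ge\sqrt{2/\pi}\cdot n/2\ge n/3.
\end{equation}

For the upper bound, consider the stationary Gaussian process
$$Z(t):=\frac1{\sqrt n}\sum_{q\in\mathcal Q}\big(g_q\cos(2\pi qt)+g_q'\sin(2\pi qt)\big).$$
It has variance $1$ and covariance function $\kappa(t)=n^{-1}\sum_{q\in\mathcal Q}\cos(2\pi qt)$. By the upper bound sieve \cite[Chapter 3]{MV}, an integer $j\ge1$ is a difference of two elements of $\mathcal Q$ in $\ll(j/\varphi(j))z/\log^2z$ ways. Since $\sum_{j\le z}(j/\varphi(j))^2\ll z$, it follows that
\begin{equation}\label{Energy}
\int_0^1\kappa(t)^4\,dt\le\frac1{n^4}\int_0^1\Big|\sum_{q\in\mathcal Q}e(qt)\Big|^4dt\ll\frac{z^3}{n^4\log^4z}\ll\frac1z.
\end{equation}

Put $k:=\lfloor\frac12\log\log z\rfloor$, $\psi(u):=u^{2k-1}/(2k-1)!!$ and $\psi_1(u):=\psi(u)-u$. For a standard Gaussian $G$ we have $\ex\,G\psi(G)=1$, and
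\begin{equation}\label{Psi}
\ex|\psi(G)|\le((2k-1)!!)^{-1/2k}\le\sqrt{e/k},\qquad \ex\,\psi_1(G)^2\le\frac{(4k-3)!!}{((2k-1)!!)^2}\le4^k.
\end{equation}
The polynomial $\psi_1$ is odd and $\ex\,G\psi_1(G)=0$. Its expansion in orthonormal Hermite polynomials, with coefficients $c_j$ say, therefore involves only degrees $j\ge3$. By Mehler's formula,
$$\Gamma(t):=\ex\,\psi_1(Z(t))\psi_1(Z(0))=\sum_{j\ge3}c_j^2\kappa(t)^j,\qquad\text{so}\qquad|\Gamma(t)|\le4^k|\kappa(t)|^3.$$
Define the random vector $h\in\R^{\mathcal Q}$ by $h_q:=\int_0^1\psi_1(Z(t))\cos(2\pi qt)\,dt$. Stationarity and \eqref{Energy} give
\begin{equation}\label{Small}
\ex|h|^2\le\sum_{q\in\mathcal Q}\ex\Big|\int_0^1\psi_1(Z(t))e(qt)\,dt\Big|^2=n\int_0^1\Gamma(t)\kappa(t)\,dt\ll\frac{4^k}{\log z}=o(1).
\end{equation}

Now fix $b\in\mathcal A$. Since $Z=\psi(Z)-\psi_1(Z)$, every $a\in\mathcal A$ satisfies
$$\frac{\langle a-b,g\rangle}{2\sqrt n}=\int_0^1P_{a-b}Z\,dt=\int_0^1P_{a-b}\,\psi(Z)\,dt-\langle a-b,h\rangle\le\Delta\int_0^1|\psi(Z)|\,dt+2\sqrt n\,|h|.$$
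Take the maximum over $a$ and then the expectation. By \eqref{Width}, \eqref{Psi} and \eqref{Small} we get $\sqrt n/6\le\Delta\sqrt{e/k}+o(\sqrt n)$, which proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{Lower}}
Fix a smooth function $w$, compactly supported in $(1/2,2)$, with $w(u)=u$ on $[1,3/2]$. By Poisson summation, the kernel $\mathcal K(t):=\sum_jw(j/z)e(jt)$ has $L^1([0,1])$ norm $O(1)$.

Condition on $\X_{-1}$ and on all $\X_q$ with $q\notin\mathcal Q$, and let $F^a$ be the value of $F_\X$ when $(\X_q)_{q\in\mathcal Q}=a$. For $j\ge1$, the $j$th Fourier coefficient of $F_\X$ is $\gamma\X_j/j$, where $\gamma$ depends only on $\X_{-1}$ and $|\gamma|=1/(2\pi)$. The only positive integers below $2z$ with a prime factor in $\mathcal Q$ are the elements of $\mathcal Q$. Hence
$$\mathcal K*(F^a-F^b)(t)=\frac\gamma z\sum_{q\in\mathcal Q}(a_q-b_q)e(qt),$$
and so $\|P_{a-b}\|_\infty\ll z\|F^a-F^b\|_\infty$.

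Let $f\in C([0,1])$. If $c_1>0$ is a small enough absolute constant, Proposition \ref{Diameter} now shows that fewer than $2^ne^{-n/8}$ vectors $a$ satisfy $\|F^a-f\|_\infty\le c_1\sqrt{n\log\log z}/z$. Removing the conditioning, we find that
$$\pr\Big(\|F_\X-f\|_\infty\le c_1\frac{\sqrt{n\log\log z}}{z}\Big)\le e^{-n/8}.$$
Choose $z=40\log Q\log\log Q$. Then $n\sim20\log Q$, so $e^{-n/8}\le Q^{-2}$ and $\sqrt{n\log\log z}/z\asymp\rho(Q)$. Summing over $f\in\mathcal G$ finishes the proof. \qed

\section{Coupling nearly independent signs with independent signs}\label{SecCoupling}

Following \cite{NN}, we call a random vector $\xi\in\{\pm1\}^n$ \emph{$\eta$-biased} if $|\ex\prod_{i\in I}\xi_i|\le\eta$ for every nonempty set $I$ of indices. When $n$ is much larger than $\log(1/\eta)$, such a vector can be far from uniform in total variation. The aim of this section is to show that it can still be coupled with a uniform vector so that many linear forms nearly agree.

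\begin{pro}\label{Coupling}
Let $\Lambda$ be large, let $\log\Lambda\le K\le\Lambda^{1/100}$, and let $m,n\le K\Lambda$. Let $v_1,\dots,v_m\in\R^n$ satisfy $|v_j|\le K$. Suppose that there is a set $J_0$ of at most $\Lambda^{2/3}$ indices such that
\begin{equation}\label{Frame}
|v_j|\le1\quad(j\notin J_0),\qquad\sum_{j\notin J_0}\langle v_j,a\rangle^2\le K^2|a|^2\quad(a\in\R^n).
\end{equation}
Then every $e^{-\Lambda}$-biased vector $\xi\in\{\pm1\}^n$ can be coupled with a uniform vector $\ep\in\{\pm1\}^n$ so that
$$\pr\Big(\max_{j\le m}|\langle v_j,\xi-\ep\rangle|>31\sqrt{\log K}\Big)\le e^{-K}.$$
\end{pro}

The point is that the bound is $\sqrt{\log K}$ and not $\sqrt{\log m}$. We need two lemmas. We write $d_{TV}$ for the total variation distance between the laws of two random variables. This is also the least possible probability that they differ in a coupling.

\subsection{Projections of small dimension}
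With $\Lambda,K,n,\xi,\ep$ as in Proposition \ref{Coupling}, let $g,g'$ be standard Gaussian vectors in $\R^n$, independent of $\xi$ and of $\ep$ respectively. Put
$$Y:=\xi+K^{-2}g,\qquad Y':=\ep+K^{-2}g',\qquad d:=\lfloor\Lambda/K^7\rfloor.$$

\begin{lem}\label{Projection}
If $\Pi$ is the orthogonal projection onto a subspace of $\R^n$ of dimension at most $d$, then $d_{TV}(\Pi Y,\Pi Y')\le e^{-2d}$.
\end{lem}

\begin{proof}
For $x\in\{\pm1\}^n$ and $u\in\R^n$ we have $e^{i\langle u,x\rangle}=\prod_j(\cos u_j+ix_j\sin u_j)$. Expanding the product gives
$$\big|\ex e^{i\langle u,\xi\rangle}-\ex e^{i\langle u,\ep\rangle}\big|\le e^{-\Lambda}\prod_j(1+|u_j|)\le\exp\big(-\Lambda+\sqrt{K\Lambda}\,|u|\big).$$
We use this when $|u|\le\frac12\sqrt{\Lambda/K}$, and the trivial bound $2$ otherwise. Adding the Gaussian multiplies both characteristic functions by $\exp(-|u|^2/(2K^4))$. So for all $u$,
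$$\big|\ex e^{i\langle u,Y\rangle}-\ex e^{i\langle u,Y'\rangle}\big|\le2\exp\Big(-\frac{\Lambda}{16K^5}-\frac{|u|^2}{4K^4}\Big).$$
By Fourier inversion on the subspace, the densities of $\Pi Y$ and $\Pi Y'$ differ everywhere by at most $2K^{2d}\exp(-\Lambda/(16K^5))$. In an orthonormal basis of the subspace, the coordinates of $\Pi\xi$ and $\Pi\ep$ are bounded by $\sqrt n\le\Lambda$. Hence each of $\Pi Y$, $\Pi Y'$ has a coordinate outside $[-2\Lambda,2\Lambda]$ with probability at most $2de^{-\Lambda^2/2}$. It follows that
$$d_{TV}(\Pi Y,\Pi Y')\le2(4\Lambda K^2)^d\exp\Big(-\frac\Lambda{16K^5}\Big)+4de^{-\Lambda^2/2}.$$
Since $d\log(4\Lambda K^2)\le2\Lambda/K^6$ and $K$ is large, this is at most $e^{-2d}$.
\end{proof}

\subsection{From few coordinates to all coordinates}
The second lemma is a form of the approximate inclusion--exclusion principle of Linial and Nisan \cite{LN} and of Kahn, Linial and Samorodnitsky \cite{KLS}. We give a short proof, which estimates a polynomial on an arc in the manner of Borwein and Erd\'elyi \cite{BE}.

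\begin{lem}\label{InclExcl}
Let $1\le d\le m$ be integers, and let $\Phi,\Phi'$ be random vectors in $\mathbb Z^m$. Suppose that their restrictions to any set of at most $d$ coordinates are within $e^{-2d}$ in total variation. Then for every $a\in\mathbb Z^m$,
$$|\pr(\Phi=a)-\pr(\Phi'=a)|\le2\exp\big(-d^2/(32m)\big).$$
\end{lem}

\begin{proof}
Let $\nu$ and $\nu'$ be the numbers of coordinates in which $\Phi$ and $\Phi'$ differ from $a$. Consider the polynomial
$$P(s):=\ex(1-s)^\nu-\ex(1-s)^{\nu'}=\sum_{j=0}^m(-s)^j\Big(\ex\binom\nu j-\ex\binom{\nu'}j\Big).$$
We must bound $|P(1)|$. Observe that $\ex\binom\nu j=\sum_{|J|=j}\pr(\Phi_i\ne a_i\text{ for all }i\in J)$. So the $j$th coefficient of $P$ has absolute value at most $\binom mje^{-2d}$ if $j\le d$, and at most $\binom mj\le(em/j)^j$ if $j>d$. For $|s|\le d/(10m)$ this gives
$$|P(s)|\le e^{-2d+d/10}+\sum_{j>d}(e/10)^j\le2e^{-d}.$$
On the circle $|s-1|=1$ we have $|P(s)|\le2$, and the points with $|s|\le d/(10m)$ make up a proportion at least $d/(10\pi m)$ of that circle. As $\log|P|$ is subharmonic, $\log|P(1)|\le\log2-d^2/(10\pi m)$.
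\end{proof}

\subsection{Proof of Proposition \ref{Coupling}}
Adding zero vectors, we may assume that $m=\lfloor K\Lambda\rfloor$. Put $\lambda:=30\sqrt{\log K}$ and define the rounded values
$$\Phi_j:=\Big\lfloor\frac{\langle v_j,Y\rangle}\lambda+\frac12\Big\rfloor,\qquad\Phi'_j:=\Big\lfloor\frac{\langle v_j,Y'\rangle}\lambda+\frac12\Big\rfloor\qquad(j\le m).$$
Any $d$ coordinates of $\Phi$ depend only on the projection of $Y$ onto the span of the corresponding $v_j$, and likewise for $\Phi'$. Lemmas \ref{Projection} and \ref{InclExcl} therefore give
\begin{equation}\label{Pointwise}
|\pr(\Phi=a)-\pr(\Phi'=a)|\le2\exp\big(-\Lambda/(128K^{15})\big)\qquad(a\in\mathbb Z^m).
\end{equation}

We next show that $\Phi'$ is almost always sparse. Since $|v_j|\le K$, we have
\begin{equation}\label{Noise}
\pr\Big(\max_j|\langle v_j,K^{-2}g'\rangle|>1\Big)\le2me^{-K^2/2},
\end{equation}
and the same holds for $g$. Let $w:=\Lambda/K^{17}$, and define
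$$\Psi(x):=\Big(\sum_{j\notin J_0}\max\big(|\langle v_j,x\rangle|-\lambda/4,\,0\big)^2\Big)^{1/2}\qquad(x\in\R^n).$$
This function is convex, and it is $K$-Lipschitz by \eqref{Frame}. For $j\notin J_0$, Hoeffding's inequality gives $\pr(|\langle v_j,\ep\rangle|>u)\le2e^{-u^2/2}$. Hence $\ex\Psi(\ep)^2\le4me^{-\lambda^2/32}<w/8$, and a median $M$ of $\Psi(\ep)$ is at most $\sqrt w/2$. Talagrand's inequality for convex $K$-Lipschitz functions (see \cite[Chapter 4]{Le}) states that $\pr(\Psi(\ep)>M+u)\le4\exp(-u^2/(16K^2))$. Thus
\begin{equation}\label{Tal}
\pr\big(\Psi(\ep)>\sqrt w\big)\le4\exp\big(-w/(64K^2)\big).
\end{equation}

Suppose that neither of the events in \eqref{Noise} and \eqref{Tal} occurs. If $\Phi'_j\ne0$ then $|\langle v_j,\ep\rangle|\ge\lambda/2-1\ge\lambda/4+1$, and this happens for at most $w$ indices $j\notin J_0$. Moreover $|J_0|\le w$, and $|\Phi_j'|\le K\sqrt n+2\le\Lambda$ for all $j$. So $\Phi'$ lies in the set $\mathcal S$ of integer vectors with at most $2w$ nonzero entries, all bounded by $\Lambda$ in absolute value. We have
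$$|\mathcal S|\le(2m\Lambda+1)^{2w}\le\exp(6\Lambda/K^{16}).$$
Combining this with \eqref{Pointwise}, we obtain
\begin{align*}
d_{TV}(\Phi,\Phi')&\le\pr(\Phi'\notin\mathcal S)+\sum_{a\in\mathcal S}|\pr(\Phi=a)-\pr(\Phi'=a)|\\
&\le2me^{-K^2/2}+4\exp\Big(-\frac{\Lambda}{64K^{19}}\Big)+2\exp\Big(\frac{6\Lambda}{K^{16}}-\frac\Lambda{128K^{15}}\Big)\le\frac{e^{-K}}2.
\end{align*}
In the last step we used $\log m\le2K$ and $\Lambda\ge K^{100}$.

Couple $\Phi$ and $\Phi'$ so that they differ with probability at most $e^{-K}/2$. Then sample $(\xi,g)$ from its conditional law given $\Phi$, and $(\ep,g')$ from its conditional law given $\Phi'$. If $\Phi=\Phi'$, then $|\langle v_j,Y-Y'\rangle|\le\lambda$ for all $j$. By \eqref{Noise} for $g$ and $g'$, we conclude that $\max_j|\langle v_j,\xi-\ep\rangle|\le\lambda+2$ with probability at least $1-e^{-K}$. \qed

\section{Coupling the Legendre path with $F_\X$}\label{SecUpper}

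In this section $p$ is a uniformly random prime in $[Q,Q+H]$, implied constants may depend on $\theta$, and $Q$ is large. We put $L:=\log Q$, $\delta:=(\theta-7/8)/2$, and
$$\Lambda:=\frac{\delta L}2,\qquad y:=\frac\delta4L\log L,\qquad\ell:=\log y,\qquad T:=y^{3/2},\qquad\sigma:=\frac1{\sqrt{y\ell}}.$$
Then $y\asymp\Lambda\ell$, $\ \sum_{q>y}q^{-2}\ll\sigma^2$, and $\sigma\sqrt{\log\ell}\asymp\rho(Q)$.

\subsection{Character sums over primes, and the frequencies $n>T$}

\begin{lem}\label{Bias}
If $n$ is an integer of either sign which is not a square, and $|n|\le\exp(L^2)$, then $|\ex\chi_p(n)|\le Q^{-\delta}$.
\end{lem}

\begin{proof}
Apart from the $O(L^2)$ primes dividing $2n$, we have $\chi_p(n)=\chi(p)$ for a primitive nonprincipal character $\chi$ of conductor at most $4|n|$. Let $Q\le x\le2Q$, and apply the explicit formula \cite[Chapter 12]{MV}, truncated at height $Q$, to $\psi(x,\chi)-\psi(Q,\chi)$. The error terms are $O(L^4)$. By Theorem \ref{QRH}, a zero $s$ contributes $|x^s-Q^s|/|s|\ll Q^{7/8}/(1+|\mathrm{Im}\,s|)$, and there are $O(L^2)$ zeros in each unit interval of heights. Hence $\psi(x,\chi)-\psi(Q,\chi)\ll Q^{7/8}L^4$. Removing prime powers and summing by parts gives $\sum_{Q\le p\le Q+H}\chi_p(n)\ll Q^{7/8}L^4$.

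The same argument for $\zeta(s)$ shows that $[Q,Q+H]$ contains $\gg H/L$ primes. Therefore $\ex\chi_p(n)\ll Q^{-2\delta}L^5$.
\end{proof}

\begin{lem}\label{TailP}
For a fixed integer $k\ge10$ and $1\le N\le Q/2$,
$$\big(\ex\|f_p-F_{\chi_p,N}\|_\infty^{2k}\big)^{1/2k}\ll_kN^{-2/5}+LQ^{-\delta/2k}.$$
\end{lem}

\begin{proof}
By \eqref{Polya}, $\|f_p-F_{\chi_p,Q/2}\|_\infty\ll L/\sqrt Q$. Take expectations in \eqref{Block} with $x=\chi_p$ and $V\le Q/2$. As in Lemma \ref{TailX}, the tuples with square product contribute $O_k(U^{-4k/5})$. The linear equation leaves at most $(2U)^{2k-1}$ tuples in all, so by Lemma \ref{Bias} the other tuples contribute $O_k(Q^{-\delta})$. Now split $(N,Q/2]$ into $O(L)$ dyadic blocks and apply Minkowski's inequality.
\end{proof}

\subsection{The primes $y<q\le T$}
Let $\Omega$ be the set of assignments of signs to $-1$ and to the primes $q\le y$. Fix $\omega\in\Omega$ and extend it multiplicatively. For a real vector $x=(x_q)_{y<q\le T}$ define
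$$R_x(t):=\sum_{y<q\le T}\frac{x_q}q\sum_{b\le T/q}\frac{\omega_b}b\,e(bqt).$$
Here $1\le b<\sqrt y$, so the frequencies $bq$ are distinct. They are exactly the integers up to $T$ having a prime factor greater than $y$.

\begin{pro}\label{Rough}
There is a constant $C$, independent of $\omega$ and $Q$, such that every $e^{-\Lambda}$-biased vector of signs $\xi=(\xi_q)_{y<q\le T}$ can be coupled with a uniform vector of signs $\ep$ so that
$$\pr\big(\|R_\xi-R_\ep\|_\infty>C\sigma\sqrt{\log\ell}\big)\le e^{-\ell^2/2}.$$
\end{pro}

\begin{proof}
Write $R_x=R_x^{(1)}+R_x^{(2)}+R_x^{(3)}$, according to the three ranges
$$(1)\ \ q\le y\ell^4,\ b\le\ell^2;\qquad(2)\ \ q\le y\ell^4,\ b>\ell^2;\qquad(3)\ \ q>y\ell^4.$$
Let $D_1:=\lceil7y\ell^6\rceil$, $D_2=D_3:=\lceil7T\rceil$, and $\mathcal T_i:=\{j/D_i:0\le j<D_i\}$. The degree of $R_x^{(i)}$ is at most $D_i/7$, so Bernstein's inequality gives
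\begin{equation}\label{Grid}
\|R_x^{(i)}\|_\infty\le2\max_{t\in\mathcal T_i}|R_x^{(i)}(t)|.
\end{equation}
We have $R_x^{(i)}(t)=\sum_qx_qu_q^{(i)}(t)$ with $u_q^{(i)}(t)=G_q^{(i)}(qt)/q$. Here $G_q^{(i)}(t)$ is the sum of $\omega_be(bt)/b$ over those $b\le T/q$ for which $(q,b)$ is in range $(i)$. Since $|G_q^{(i)}|\le\ell$, the vectors $u^{(i)}(t)=(u_q^{(i)}(t))_q$ satisfy
\begin{equation}\label{Trivial}
|u^{(1)}(t)|,\ |u^{(2)}(t)|\ll\ell\sigma,\qquad|u^{(3)}(t)|\ll\ell\,(y\ell^5)^{-1/2}=\sigma/\ell.
\end{equation}

\emph{Step 1: the size of $u^{(1)}$ and $u^{(2)}$ at most points.}
Let $i\in\{1,2\}$, and let $c_q(h)$ be the Fourier coefficients of $|G_q^{(i)}|^2$. Then
$$|u^{(i)}(t)|^2=\mu_i+\sum_q\frac1{q^2}\sum_{h\ne0}c_q(h)e(hqt),\qquad\mu_i:=\sum_q\frac{\|G_q^{(i)}\|_2^2}{q^2}.$$
By Parseval's identity, $\mu_1\ll\sigma^2$ and $\mu_2\ll\sigma^2/\ell^2$. By the Hausdorff--Young inequality,
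$$\sum_h|c_q(h)|^2=\|G_q^{(i)}\|_4^4\le\Big(\sum_{b\ge1}b^{-4/3}\Big)^3\ll1.$$
The frequencies $hq$ which occur satisfy $0<|h|<\sqrt y$ and $|hq|\le D_i/7$, so they are distinct modulo $D_i$. Therefore
$$\sum_{t\in\mathcal T_i}\big(|u^{(i)}(t)|^2-\mu_i\big)^2\ll D_i\sum_{q>y}q^{-4}\ll D_i\,y^{-3}.$$
Let $\mathcal E_i$ be the set of $t\in\mathcal T_i$ with $|u^{(i)}(t)|^2>\mu_i+\sigma^2/\ell^2$. It follows that
\begin{equation}\label{Exceptional}
|\mathcal E_i|\ll D_i\ell^6/y\ll y^{1/2}\ell^6.
\end{equation}
Moreover, for an absolute constant $C_0\ge1$,
\begin{equation}\label{Typical}
|u^{(1)}(t)|\le C_0\sigma\quad(t\in\mathcal T_1\setminus\mathcal E_1),\qquad|u^{(2)}(t)|\le C_0\sigma/\ell\quad(t\in\mathcal T_2\setminus\mathcal E_2).
\end{equation}

\emph{Step 2: the values which are small in any coupling.}
Let $v=(v_q)_{y<q\le T}$ be a complex vector, and let $k:=\lceil\ell^2\rceil$. Expanding the power and using Khintchine's inequality, we get
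$$\ex\Big|\sum_q\xi_qv_q\Big|^{2k}\le\ex\Big|\sum_q\ep_qv_q\Big|^{2k}+e^{-\Lambda}\Big(\sum_q|v_q|\Big)^{2k}\le\big((2k)^k+e^{-\Lambda}T^k\big)|v|^{2k}.$$
This is at most $(3k)^k|v|^{2k}$, because $T^k=e^{O(\ell^3)}\le e^\Lambda$. Hence $|\sum_q\xi_qv_q|>3\ell|v|$ with probability at most $e^{-\ell^2}$, and the same holds for $\ep$. By \eqref{Trivial} and \eqref{Typical}, in any coupling we have
\begin{equation}\label{Free}
\max_{t\in\mathcal T_2\setminus\mathcal E_2}|R^{(2)}_{\xi-\ep}(t)|+\max_{t\in\mathcal T_3}|R^{(3)}_{\xi-\ep}(t)|\ll\sigma
\end{equation}
outside an event of probability $O(Te^{-\ell^2})$.

\emph{Step 3: the remaining values.}
We apply Proposition \ref{Coupling} to the coordinates $y<q\le y\ell^4$, with $K:=\ell^8$. For the vectors $v_j$ we take the real and imaginary parts of
$$\frac{u^{(1)}(t)}{C_0\sigma}\quad(t\in\mathcal T_1)\qquad\text{and}\qquad\frac{u^{(2)}(t)}{C_0\sigma}\quad(t\in\mathcal E_2).$$
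The set $J_0$ indexes the vectors of the first kind with $t\in\mathcal E_1$, together with all those of the second kind. We have $m,n\ll y\ell^6\ll\Lambda\ell^7$, so $m,n\le K\Lambda$. Also $|v_j|\le K$ by \eqref{Trivial}, $|J_0|\le\Lambda^{2/3}$ by \eqref{Exceptional}, and $|v_j|\le1$ for $j\notin J_0$ by \eqref{Typical}. Finally, orthogonality on $\mathcal T_1$ gives, for real $a$,
$$\sum_{j\notin J_0}\langle v_j,a\rangle^2\le\frac1{\sigma^2}\sum_{t\in\mathcal T_1}|R_a^{(1)}(t)|^2=\frac{D_1}{\sigma^2}\sum_q\frac{a_q^2}{q^2}\sum_{b\le\ell^2}\frac1{b^2}\ll\ell^7|a|^2.$$
So \eqref{Frame} holds. We obtain a coupling in which, with probability at least $1-e^{-\ell^8}$,
\begin{equation}\label{Matched}
\max_{t\in\mathcal T_1}|R^{(1)}_{\xi-\ep}(t)|+\max_{t\in\mathcal E_2}|R^{(2)}_{\xi-\ep}(t)|\ll\sigma\sqrt{\log\ell}.
\end{equation}
We extend this coupling to the coordinates $q>y\ell^4$ by sampling them from their conditional laws. The proposition follows from \eqref{Grid}, \eqref{Free} and \eqref{Matched}.
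\end{proof}

\subsection{The primes $q\le y$, and the proof of Theorem \ref{Upper}}
Let $\omega(p)$ and $\omega(\X)$ be the elements of $\Omega$ obtained by restricting $\chi_p$ and $\X$. Since $\pi(y)\sim\delta L/4$, we have $|\Omega|=2^{\pi(y)+1}\le Q^{\delta/4}$. For $\omega\in\Omega$,
$$\mathbf 1_{\omega(p)=\omega}=\frac1{|\Omega|}\big(1+\omega_{-1}\chi_p(-1)\big)\prod_{q\le y}\big(1+\omega_q\chi_p(q)\big).$$
We expand this product and use Lemma \ref{Bias}, which applies because $\prod_{q\le T}q\le4^T\le\exp(L^2)$. This gives
$$\Big|\pr(\omega(p)=\omega)-\frac1{|\Omega|}\Big|\le Q^{-\delta},\qquad\Big|\ex\Big(\mathbf 1_{\omega(p)=\omega}\prod_{q\in I}\chi_p(q)\Big)\Big|\le Q^{-\delta}$$
for every nonempty set $I$ of primes in $(y,T]$. Consequently $d_{TV}(\omega(p),\omega(\X))\le Q^{-3\delta/4}$. Furthermore, conditionally on $\omega(p)=\omega$, the vector $(\chi_p(q))_{y<q\le T}$ has bias at most $2|\Omega|Q^{-\delta}\le e^{-\Lambda}$.

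We build the coupling in three stages. First, couple $\omega(p)$ and $\omega(\X)$ so that they differ with probability at most $Q^{-3\delta/4}$. Second, sample $\xi=(\chi_p(q))_{y<q\le T}$ and $\ep=(\X_q)_{y<q\le T}$ from their conditional laws. We do this jointly, by Proposition \ref{Rough}, if $\omega(p)=\omega(\X)$, and independently otherwise. Third, sample $p$ from its conditional law given $\omega(p)$ and $\xi$, and sample the $\X_q$ with $q>T$ independently. Both $p$ and $\X$ then have the correct laws.

If $\omega(p)=\omega(\X)$, the terms of $F_{\chi_p,T}$ and $F_{\X,T}$ indexed by integers with no prime factor above $y$ coincide. In that case
$$\|f_p-F_\X\|_\infty\le\|R_\xi-R_\ep\|_\infty+\|f_p-F_{\chi_p,T}\|_\infty+\|F_\X-F_{\X,T}\|_\infty.$$
By Lemmas \ref{TailX} and \ref{TailP} and Markov's inequality, each of the last two terms exceeds $\sigma$ with probability $\ll_k(y^{-3/5}/\sigma)^{2k}\ll_ky^{-k/6}$, for every fixed $k\ge10$. Altogether,
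$$\pr\big(\|f_p-F_\X\|_\infty>(C+2)\sigma\sqrt{\log\ell}\big)\ll_kQ^{-3\delta/4}+e^{-\ell^2/2}+y^{-k/6}.$$
The coupling does not depend on $k$, and taking $k\ge6A$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{Main}}
Let $D:=\|\F_{Q,H}-F_\X\|_\infty$ in the coupling of Theorem \ref{Upper}. The case $A=1$ of that theorem gives $d_{LP}\ll\rho(Q)$. Lemmas \ref{TailX} and \ref{TailP} with $N=1$ show that $\ex D^{2r}\ll_r1$. Hence the case $A=2r$ gives
$$\ex D^r\le(C_\theta\rho(Q))^r+(\ex D^{2r})^{1/2}\,\pr\big(D>C_\theta\rho(Q)\big)^{1/2}\ll_r\rho(Q)^r.$$
This is the upper bound for $W_r$. The supremum over $\phi$ is at most $W_1$, so it is also $O(\rho(Q))$.

For the lower bounds, apply Theorem \ref{Lower} to $\mathcal G:=\{f_p:Q\le p\le Q+H\}$. The map $\phi(f):=\min(1,\mathrm{dist}(f,\mathcal G))$ is $1$-Lipschitz and vanishes on $\mathcal G$, while $\ex\,\phi(F_\X)\ge c\rho(Q)/2$. This bounds the supremum over $\phi$ from below, and hence also $W_r\ge W_1$. Finally, if $\ep\le c\rho(Q)$ then
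$$\pr\big(\mathrm{dist}(F_\X,\mathcal G)<\ep\big)+\ep\le1/Q+c\rho(Q)<1=\pr(\F_{Q,H}\in\mathcal G),$$
so that $d_{LP}\ge c\rho(Q)$. \qed

\end{document}
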